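\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dF}{\mathrm{d}_{\mathcal{F}}}
\newcommand{\wF}{\omega_{\mathcal{F}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\JM}{(P,L,\{\cdot,\cdot\})}

\title{Contact Isotropic Realisations of Jacobi Manifolds\\ via Curvature}
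\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Salazar and Sepe's classification of contact isotropic realisations of a Jacobi manifold, for an arbitrary line bundle. The realisations with a given period lattice are identified with principal torus bundles carrying an invariant form of prescribed leafwise curvature. Existence and classification then follow as they do for prequantum circle bundles. One point of the original statement is corrected: the first foliated cohomology acts transitively on the isomorphism classes with a given Chern class, but not always freely, and the stabiliser is computed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A symplectic form is the curvature of a connection on a given circle bundle exactly when it represents the real Chern class of that bundle, and the connection form is then a contact form (cf.~\cite{BW,Kostant}). The proof is brief: choose any connection and add a 1-form from the base to correct its curvature. \emph{Contact isotropic realisations} generalise these circle bundles. The base becomes a Jacobi manifold $\JM$ with a regular foliation $\F$, the fibres become tori, and the contact form takes values in the line bundle $L$. They are the contact counterpart of the isotropic realisations of Poisson manifolds studied in \cite{DD,Duistermaat}. The purpose of this paper is to show that the brief argument still works at this level of generality.

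Salazar and Sepe attach to such a realisation a period lattice $\Sigma\subset J^1L$ and a Chern class $c\in\HH^2(P;\Sigma)$. Their main theorem \cite[Theorem~4.18]{SS} is expressed through a homomorphism $\cD$ from the cohomology of $\Sigma$ to foliated cohomology, and a foliated 2-form $\wF$ defined by the bracket. It is proved here as Theorem~\ref{thm:main}, which says that
\begin{itemize}\itemsep=0pt
\item a realisation with invariants $(\Sigma,c)$ exists if and only if $\cD c=[\wF]$;
\item up to isomorphism, all of them are obtained from any one by adding representatives of classes in $\HH^1(\F;L)$ to the contact form, and two classes give isomorphic realisations if and only if they differ by an element of $\cD(\HH^1(P;\Sigma))$.
\end{itemize}
The subgroup $\cD(\HH^1(P;\Sigma))$ does not appear in the statement in \cite{SS}. Example~\ref{ex:cylinder} shows that it cannot be omitted.

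The proof in \cite{SS} relies on the compatibility of the Spencer operator with the Lie algebroid $J^1L$, and on a Lie derivative calculus for $L$-valued forms \cite[Appendices~A and~C]{SS}. These yield a local normal form, whose converse \cite[Proposition~4.23]{SS} is stated without proof, and the local models are then glued. Two observations replace this work. First, the lattice supplies local trivialisations of $L$ in which the bracket is Poisson. Second, in these trivialisations a single computation shows that an invariant form defines a realisation \emph{if and only if} its leafwise curvature is $\wF$ (Proposition~\ref{prop:key}). This is an affine equation on a non-empty affine space of globally defined forms, so it can be solved directly. The Lie algebroid bracket plays no part, and no result of \cite{SS} is used.

Several ingredients have precedents. The definitions and the invariants come from \cite{SS}, whose introduction also mentions local trivialisations as an alternative approach. Invariant contact forms are studied in \cite{Lutz}. Expressions such as~\eqref{eq:normal} below are the contact action-angle forms of \cite{BM,Jov12,Zung} and \cite[Theorem~4.22]{SS}, and the device of dividing a contact form by a non-vanishing symmetry is used in \cite{Jov25}. The global step is the classical one recalled above; a similar strategy is applied to symplectic toric bundles in \cite{KL}. The contribution here is to reduce the whole classification to the curvature criterion, and to determine the stabiliser.

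The paper is organised as follows. Sections~\ref{sec:basic} and~\ref{sec:cir} contain the definitions and their first consequences. Section~\ref{sec:class} states and proves the theorem. Section~\ref{sec:sympl} specialises it to a symplectic base and gives the example just mentioned. Appendix~\ref{app}, which the proof does not use, verifies that every realisation satisfies the hypotheses of the theorem. Comments labelled \textbf{Note} are part of the argument, whereas those labelled \textbf{Remark} are not.

\medskip\noindent
\textbf{Notation and conventions.} The torus $\RR^k/\ZZ^k$ is denoted by $\TT^k$. Pull-backs of functions, sections and forms from the base of a fibration are often left implicit. For a form $\eta$ on $P$, $\dF\eta$ stands for $\dF(\eta|_\F)$.

\section{Basic notions}\label{sec:basic}

This section recalls the standard facts that are needed, and then describes the base of a realisation in a convenient trivialisation.

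\subsection{Jacobi and contact structures}

A \emph{Jacobi manifold} $\JM$ is a manifold $P$ with a real line bundle $L$ and a local Lie bracket on $\Gamma(L)$. The following facts are classical (cf.~\cite{CS,Kirillov} for the first two and \cite{Weinstein} for the third).
\begin{itemize}\itemsep=0pt
\item There is a vector bundle map $\rho\colon J^1L\to TP$, the \emph{anchor}, such that the vector fields $X_u:=\rho(j^1u)$ satisfy
\begin{equation}\label{eq:anchor}
\{u,fv\}=f\{u,v\}+X_u(f)\,v,\qquad u,v\in\Gamma(L),\quad f\in C^\infty(P).
\end{equation}
If $\rho$ has constant rank, the structure is called \emph{regular}, and the image of $\rho$ is the tangent bundle of a foliation $\F$.
\item Let $\theta$ be a 1-form with values in a line bundle, whose kernel $H$ is a contact structure. For each section $w$ of the line bundle there is a unique vector field $R_w$ that preserves $H$ and satisfies $\theta(R_w)=w$. The bracket $\{v,w\}:=\theta([R_v,R_w])$ is a Jacobi structure with anchor $j^1w\mapsto R_w$.
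\item The foliation of a regular Poisson manifold has a leafwise symplectic form $\omega$, determined by $\omega(X_f,X_g)=\{f,g\}$.
\end{itemize}

\subsection{Transversal $\ZZ$-projective lattices}

Let $\JM$ be regular, with leaves of dimension $2r$ and codimension $l$. Then $K:=\ker\rho$ is a vector bundle of rank $l+1$. Write $\pr\colon J^1L\to L$ for the natural projection. The following is \cite[Definition~4.10]{SS} for lattices contained in $K$.

\begin{Definition}\label{def:lattice}
A subset $\Sigma\subset K$ is a \emph{transversal $\ZZ$-projective lattice} if $\pr\colon K\to L$ is onto and, near each point,
\[
\Sigma=\ZZ\langle j^1u_0,\dots,j^1u_l\rangle
\]
for local sections $u_a$ of $L$ whose jets form a frame of $K$.
\end{Definition}

As in the theorem of \cite{SS}, such a Jacobi manifold and such a lattice are given. They remain fixed until the end of Section~\ref{sec:class}, and $\T:=K/\Sigma$ denotes the resulting bundle of tori.

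Since $K\to L$ is onto, the $u_a$ have no common zero. After renumbering them and shrinking their domain $U$, the section $u_0$ vanishes nowhere. Use it to trivialise $L|_U$, so that sections become functions and $u_0=1$. These data are called an \emph{adapted chart}.

\begin{Lemma}\label{lem:chart}
In an adapted chart the bracket is Poisson, with $\{f,g\}=X_f(g)$, and $\de u_1,\dots,\de u_l$ is a frame of the conormal bundle of $\F$.
\end{Lemma}

\begin{proof}
Each $X_{u_a}$ vanishes; in particular $X_1=0$. Equation~\eqref{eq:anchor} gives $\{1,f\}=f\{1,1\}+X_1(f)=0$, and hence $\{f,g\}=g\{f,1\}+X_f(g)=X_f(g)$. Thus the bracket is Poisson. Moreover $X_f(u_a)=-X_{u_a}(f)=0$, so each $\de u_a$ annihilates $T\F$. Finally, the jets $j^1u_a=(\de u_a,u_a)$ are independent and $j^1u_0=(0,1)$, so $\de u_1,\dots,\de u_l$ are independent.
\end{proof}

\begin{Note}\label{note:omega}
The formulae
\[
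\nabla_{X_u}v=\{u,v\},\qquad \wF(X_u,X_v)=\{u,v\}
\]
define a flat $T\F$-connection on $L$ and a closed, non-degenerate form $\wF\in\Omega^2(\F;L)$. Indeed, they have at most one solution, as the $X_u$ span $T\F$, and in an adapted chart they are solved by the ordinary derivative and the leafwise symplectic form. The differential $\dF$ induced by $\nabla$ is therefore the usual leafwise differential in any adapted chart. Its cohomology is denoted by $\HH^*(\F;L)$. By antisymmetry of the bracket,
\begin{equation}\label{eq:ham}
i_{X_u}\wF=-\dF u.
\end{equation}
\end{Note}

The \emph{Spencer operator} $\D\colon\Gamma(J^1L)\to\Omega^1(P;L)$ is the additive operator with $\D(f\,j^1u)=\de f\otimes u$. In an adapted chart,
\begin{equation}\label{eq:D}
\D\Big(\sum_{a=0}^l f_a\,j^1u_a\Big)=\sum_{a=0}^l u_a\,\de f_a.
\end{equation}

\begin{Lemma}\label{lem:exact}
A form $\eta\in\Omega^1(P;L)$ equals $\D\alpha$ for some $\alpha\in\Gamma(K)$ if and only if $\eta|_\F$ is $\dF$-exact.
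\end{Lemma}

\begin{proof}
Let $u\in\Gamma(L)$. In an adapted chart, with $\alpha=\sum f_a\,j^1u_a$, the equations $\pr\alpha=u$ and $\D\alpha=\eta$ are equivalent to
\[
f_0+\sum_{a\ge1}f_au_a=u,\qquad \sum_{a\ge1}f_a\,\de u_a=\de u-\eta.
\]
By Lemma~\ref{lem:chart} they are solvable exactly when $\eta|_\F=\dF u$. The solution is then unique, so the local solutions agree on overlaps.
\end{proof}

As $\D$ vanishes on local sections of $\Sigma$, the form $\D\tau$ is defined for every local section $\tau$ of $\T$. By Lemma~\ref{lem:exact}, applied to local lifts of $\tau$, it satisfies $\dF\D\tau=0$.

\section{Contact isotropic realisations and their invariants}\label{sec:cir}

The notions in this section are those of \cite[Sections~3 and~4]{SS}. Given $\phi\colon M\to P$, a contact structure $H$ on $M$ and an identification $TM/H\cong\phi^*L$ are recorded together as a form $\theta\in\Omega^1(M;\phi^*L)$ with kernel $H$. For a section $u$ of $L$, write $R_u:=R_{\phi^*u}$. The anchor of $M$ restricts to a vector bundle map
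\[
\psi\colon\phi^*J^1L\to TM,\qquad \psi(j^1u)=R_u.
\]

\begin{Definition}
A \emph{contact isotropic realisation} (CIR) is a surjective submersion $\phi\colon(M,\theta)\to\JM$ with compact, connected fibres, where $H=\ker\theta$ is a contact structure, such that
\begin{itemize}\itemsep=0pt
\item[] (CR1) $\phi$ is a Jacobi map, i.e., $\theta([R_u,R_v])=\phi^*\{u,v\}$ for all $u,v\in\Gamma(L)$;
\item[] (CR2) $H+\ker\phi_*=TM$;
\item[] (I) $\ker\phi_*$ is contained in the image of $\psi$.
\end{itemize}
An \emph{isomorphism} of CIRs is a diffeomorphism $I\colon M\to M'$ with $\phi'\circ I=\phi$ and $I^*\theta'=\theta$.
\end{Definition}

Property (CR1) has two immediate consequences:
\begin{equation}\label{eq:two}
\phi_*\circ\psi=\rho,\qquad \Lie_{R_f}\theta=\{1,f\}\,\theta,
\end{equation}
the second in any local trivialisation of $L$. The first follows by comparing~\eqref{eq:anchor} on $M$ and on $P$. For the second, $\Lie_{R_f}\theta$ is a multiple of $\theta$ because $R_f$ preserves $H$, and its value on $R_1$ is $-\theta([R_f,R_1])=\{1,f\}$.

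In particular, for $\alpha\in K_p$, $\psi(\alpha)$ is a vector field on the compact fibre $\phi^{-1}(p)$. The \emph{period lattice} of the CIR is the set of all $\alpha\in K$ for which the time-one flow of $\psi(\alpha)$ is the identity.

\begin{Lemma}\label{lem:principal}
If a CIR has period lattice $\Sigma$, then these time-one flows make it a principal $\T$-bundle.
\end{Lemma}

\begin{proof}
Work in an adapted chart $U$ over which $\phi$ has a section $\sigma$. By (I) and~\eqref{eq:two}, $\ker\phi_*=\psi(\phi^*K)$, which is spanned by $R_{u_0},\dots,R_{u_l}$. These fields are complete, and $[R_{u_a},R_{u_b}]=R_{\{u_a,u_b\}}=0$. They therefore generate an $\RR^{l+1}$-action whose orbits are open in the fibres, and hence equal to them. The group is abelian, so the stabiliser of a point fixes its whole fibre; by hypothesis it is $\ZZ^{l+1}$. Thus $(p,t)\mapsto t\cdot\sigma(p)$ is a bijective submersion $U\times\TT^{l+1}\to\phi^{-1}(U)$, and so a diffeomorphism.
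\end{proof}

Actions of $\T$ are written additively. Local sections $\sigma_i$ of a principal $\T$-bundle define a cocycle by $\sigma_j=\sigma_i+\tau_{ij}$. As usual, this identifies the isomorphism classes of such bundles with $\HH^1(P;\mathcal C^\infty(\T))$. In the exact sequence of sheaves $0\to\Sigma\to\mathcal C^\infty(K)\to\mathcal C^\infty(\T)\to0$ the middle term is fine, whence
\begin{equation}\label{eq:coh}
\HH^1(P;\Sigma)\cong\operatorname{coker}\big(\Gamma(K)\to\Gamma(\T)\big),\qquad
\HH^2(P;\Sigma)\cong\HH^1(P;\mathcal C^\infty(\T)).
\end{equation}
The element of $\HH^2(P;\Sigma)$ corresponding to a principal $\T$-bundle, or to a CIR with period lattice $\Sigma$, is its \emph{Chern class}.

\section{Classification of contact isotropic realisations}\label{sec:class}

\subsection{The realisation problem}

The Spencer operator maps local sections of $\T$ to closed foliated 1-forms. Through~\eqref{eq:coh} it induces homomorphisms
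\[
\cD\colon\HH^q(P;\Sigma)\to\HH^q(\F;L),\qquad q=1,2.
\]
In degree one, $\cD[\tau]=[\D\tau|_\F]$. In degree two, $\cD$ is the induced map on \v Cech cohomology followed by the \v Cech--de Rham isomorphism. Explicitly, if $\{\tau_{ij}\}$ represents $c$ and $\beta_i$ are foliated 1-forms with
\begin{equation}\label{eq:cech}
\beta_j-\beta_i=\D\tau_{ij}|_\F,
\end{equation}
then the forms $\dF\beta_i$ patch to a representative of $\cD c$.

\begin{Theorem}\label{thm:main}
Let $\JM$ be a regular Jacobi manifold with even dimensional leaves, let $\Sigma\subset\ker\rho$ be a transversal $\ZZ$-projective lattice, and let $c\in\HH^2(P;\Sigma)$.
\begin{enumerate}\itemsep=0pt
\item[\rm 1.] There is a CIR with period lattice $\Sigma$ and Chern class $c$ if and only if $\cD c=[\wF]$.
\item[\rm 2.] Let $\phi\colon(M,\theta)\to\JM$ be such a CIR. For $\eta\in\Omega^1(P;L)$ with $\dF\eta=0$, set $\theta_\eta:=\theta+\phi^*\eta$ and $[\eta]:=[\eta|_\F]\in\HH^1(\F;L)$.
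\begin{enumerate}\itemsep=0pt
\item[\rm (a)] Each $(M,\theta_\eta)$ is a CIR with period lattice $\Sigma$ and Chern class $c$, and every CIR with these invariants is isomorphic to one of them.
\item[\rm (b)] $(M,\theta_\eta)$ and $(M,\theta_{\eta'})$ are isomorphic through translation by a section of $\ker\rho$ if and only if $[\eta]=[\eta']$.
\item[\rm (c)] They are isomorphic if and only if $[\eta]-[\eta']\in\cD(\HH^1(P;\Sigma))$.
\end{enumerate}
Hence the isomorphism classes of these CIRs are in bijection with $\HH^1(\F;L)/\cD(\HH^1(P;\Sigma))$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For the zero bracket the leaves are points, so every $c$ is realised by exactly one CIR up to isomorphism (cf.~\cite{BM,Lerman} and \cite[Corollary~4.19]{SS}).
\end{Remark}

The theorem is proved in Section~\ref{sec:proof}, once CIRs have been described in terms of curvature.

\subsection{Admissible forms and their curvature}

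Let $\phi\colon M\to P$ be any principal $\T$-bundle. The next notion takes the place of a connection form.

\begin{Definition}
A form $\theta\in\Omega^1(M;\phi^*L)$ is \emph{admissible} if, for every local section $j^1u$ of $\Sigma$, the flow $(s,m)\mapsto m+s\,j^1u$ preserves $\theta$, and $\theta$ takes the value $u$ on its generator.
\end{Definition}

A section $\sigma$ over an adapted chart $U$ identifies $\phi^{-1}(U)$ with $U\times\TT^{l+1}$, by $(p,t)\mapsto\sigma(p)+\sum t_a\,j^1_pu_a$. The flow associated with $j^1u_a$ is generated by $\partial_a:=\partial/\partial t_a$. Thus $\theta$ is admissible over $U$ exactly when $\theta-\sum u_a\,\de t_a$ is $\TT^{l+1}$-invariant and vanishes on every $\partial_a$, that is, when
\begin{equation}\label{eq:normal}
\theta=\sum_{a=0}^l u_a\,\de t_a+\phi^*\beta
\end{equation}
for a 1-form $\beta$ on $U$. Setting $t=0$ shows that $\beta=\sigma^*\theta$.

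\begin{Lemma}\label{lem:adm}
Let $c$ be the Chern class of $M$.
\begin{enumerate}\itemsep=0pt
\item[\rm (i)] Admissible forms exist. If $\theta$ is one, the others are the forms $\theta+\phi^*\eta$ with $\eta\in\Omega^1(P;L)$.
\item[\rm (ii)] If $\theta$ is admissible and $I_\tau$ is translation by a local section $\tau$ of $\T$, then $I_\tau^*\theta=\theta+\phi^*\D\tau$.
\item[\rm (iii)] If $\theta$ is admissible, the forms $\dF(\sigma^*\theta)$, for local sections $\sigma$, patch to a form $\kappa(\theta)\in\Omega^2(\F;L)$, called the \emph{curvature} of $\theta$. It satisfies
\[
[\kappa(\theta)]=\cD c,\qquad \kappa(\theta+\phi^*\eta)=\kappa(\theta)+\dF\eta.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Formula~\eqref{eq:normal} provides admissible forms locally, and combining them with a partition of unity on $P$ preserves admissibility. The rest of (i) is read off~\eqref{eq:normal}. For (ii), lift $\tau$ locally to $\sum f_a\,j^1u_a$, replace $t_a$ by $t_a+f_a$ in~\eqref{eq:normal}, and use~\eqref{eq:D}. If $\sigma_j=\sigma_i+\tau_{ij}$, then (ii) gives $\sigma_j^*\theta-\sigma_i^*\theta=\D\tau_{ij}$. So $\beta_i:=(\sigma_i^*\theta)|_\F$ solves~\eqref{eq:cech}, and (iii) follows.
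\end{proof}

\begin{Proposition}\label{prop:key}
The CIRs with period lattice $\Sigma$, equipped with the action of Lemma~{\rm\ref{lem:principal}}, are exactly the principal $\T$-bundles with an admissible form $\theta$ such that $\kappa(\theta)=\wF$.
\end{Proposition}

\begin{proof}
All the conditions are local on $P$, so work in an adapted chart. The form of a CIR with period lattice $\Sigma$ is admissible: the action is generated by the $R_{u_a}$, which satisfy $\theta(R_{u_a})=u_a$ and, by~\eqref{eq:two} and Lemma~\ref{lem:chart}, $\Lie_{R_{u_a}}\theta=0$.

It remains to decide when an admissible form $\theta$ on a principal $\T$-bundle defines a CIR. Write it as in~\eqref{eq:normal}. Since $u_0=1$,
\[
\de\theta=\sum_{a=1}^l\de u_a\wedge\de t_a+\de\beta,\qquad \kappa(\theta)=\de\beta|_\F.
\]
The dimension of $M$ is $2(l+r)+1$, and a non-zero form of top degree contains every $\de t_a$. Therefore
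\[
\theta\wedge(\de\theta)^{l+r}=\frac{(l+r)!}{r!}\,\de t_0\wedge\bigwedge_{a=1}^l(\de u_a\wedge\de t_a)\wedge(\de\beta)^r.
\]
By Lemma~\ref{lem:chart}, $\theta$ is a contact form if and only if $\kappa(\theta)$ is non-degenerate. This holds if $\theta$ defines a CIR and also if $\kappa(\theta)=\wF$, so it may be assumed from now on.

The field $\partial_a$ preserves $\theta$ and $\theta(\partial_a)=u_a$, so $\partial_a=R_{u_a}$. Hence (I) holds, the flows of the fields $\psi(\alpha)$, $\alpha\in K$, give back the principal action, and the period lattice is $\Sigma$. Property (CR2) holds because $\theta(\partial_0)=1$. Only (CR1) is left.

Let $f\in C^\infty(U)$. The kernel of $\de\theta$ is spanned by $\partial_0$, which annihilates $f$. So there is a vector field $R$ with
\[
\theta(R)=f,\qquad i_R\,\de\theta=-\de f.
\]
Cartan's formula gives $\Lie_R\theta=0$. Thus $R=R_f$, and $\theta([R_f,R_g])=R_f(g)$ for all $g\in C^\infty(U)$. As $\{f,g\}=X_f(g)$, property (CR1) says that $\phi_*R_f=X_f$ for all $f$.

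Now evaluate $i_{R_f}\de\theta=-\de f$ on $\partial_a$, for $a\geq1$. This gives $\de u_a(R_f)=0$, so $\phi_*R_f$ is tangent to $\F$ at every point. Evaluating the same equation on $T\F\times\{0\}\subset T(U\times\TT^{l+1})$ then gives
\[
i_{\phi_*R_f}\,\kappa(\theta)=-\dF f.
\]
Compare this with~\eqref{eq:ham}. Both $\kappa(\theta)$ and $\wF$ are non-degenerate, and the forms $\dF f$ span $T^*\F$. Hence $\phi_*R_f=X_f$ for all $f$ if and only if $\kappa(\theta)=\wF$.
\end{proof}

\subsection{Proof of the classification}\label{sec:proof}

Every foliated 1-form with values in $L$ extends to an element of $\Omega^1(P;L)$, by choosing a complement to $T\F$. In particular, every class in $\HH^1(\F;L)$ has the form $[\eta]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1.} Take a principal $\T$-bundle $M$ with Chern class $c$, which is unique up to isomorphism, and an admissible form $\theta$ on it. By Proposition~\ref{prop:key} and Lemma~\ref{lem:adm}, the required CIR exists if and only if
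\[
\kappa(\theta)+\dF\eta=\wF
\]
has a solution $\eta\in\Omega^1(P;L)$. This happens if and only if $[\wF]=[\kappa(\theta)]=\cD c$.

\textbf{Part 2.} Now $\kappa(\theta)=\wF$, so the admissible forms on $M$ with curvature $\wF$ are exactly the $\theta_\eta$. Any CIR with invariants $(\Sigma,c)$ is isomorphic to $M$ as a principal $\T$-bundle. Proposition~\ref{prop:key} therefore gives (a).

By Lemma~\ref{lem:adm}(ii), for $\tau\in\Gamma(\T)$,
\begin{equation}\label{eq:gauge}
I_\tau^*\theta_{\eta'}=\theta_\eta\quad\Longleftrightarrow\quad\eta-\eta'=\D\tau.
\end{equation}
Together with Lemma~\ref{lem:exact}, this proves (b).

An isomorphism $(M,\theta_\eta)\to(M,\theta_{\eta'})$ carries each field $R_u$ of the first form to that of the second, by uniqueness of these fields. It is therefore $\T$-equivariant, and so equals $I_\tau$ for some $\tau\in\Gamma(\T)$. Then~\eqref{eq:gauge} gives $[\eta]-[\eta']=\cD[\tau]$. Conversely, if $[\eta]-[\eta']=\cD[\tau]$, Lemma~\ref{lem:exact} gives $\alpha\in\Gamma(K)$ with $\eta-\eta'=\D(\tau+\alpha)$, and $I_{\tau+\alpha}$ is an isomorphism. This proves (c).
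\end{proof}

\section{The case of symplectic manifolds}\label{sec:sympl}

Let $(P,\omega)$ be symplectic, with $L$ trivial and $\Sigma=\ZZ\langle j^11\rangle$. Then admissible forms are connection forms on circle bundles, and $\kappa$ is their usual curvature. Theorem~\ref{thm:main} becomes the classification of prequantisations with a given Chern class by $\HH^1(P;\RR)/\HH^1(P;\ZZ)$ (cf.~\cite{Kostant}). The need for the quotient can be seen directly.

\begin{Example}\label{ex:cylinder}
Let $P=\TT^1\times\RR$, with coordinates $(x,y)$ and $\omega=\de y\wedge\de x$. The form $\theta=\de t+y\,\de x$ makes $M=P\times\TT^1$ a CIR. The diffeomorphism $I(x,y,t)=(x,y,t+x)$ covers the identity of $P$ and satisfies $I^*\theta=\theta+\de x$. So the distinct classes $0$ and $[\de x]$ in $\HH^1(\F;L)\cong\RR$ give isomorphic CIRs.
\end{Example}

\begin{Remark}
Part~2 of \cite[Theorem~4.18]{SS} names $\HH^1(\F;L)$ itself as the classifying group. By Theorem~\ref{thm:main}, the correspondence described there is well defined and onto, and it is injective precisely when $\cD(\HH^1(P;\Sigma))=0$, for instance when $P$ is simply connected. It is always injective for the finer equivalence in Part~2(b). The proof in \cite{SS} does reach the correct group, namely closed foliated 1-forms modulo $\D(\Gamma(\T))|_\F$. Its last step treats a global section of $\T$ as if it lifted to $K$, which fails for the section $x\,j^11$ of Example~\ref{ex:cylinder}.
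\end{Remark}

\appendix
\section{Necessity of the hypotheses}\label{app}

In Theorem~\ref{thm:main}, as in \cite{SS}, regularity and the lattice are part of the data. That this excludes no CIR is the content of \cite[Lemma~3.6, Theorem~4.7 and Lemma~4.9]{SS}. A direct proof is included for completeness; its last paragraph follows \cite{Duistermaat}.

\begin{Proposition}
The base of any CIR is regular with even dimensional leaves, and its period lattice $\Sigma$ is a transversal $\ZZ$-projective lattice.
\end{Proposition}

\begin{proof}
Trivialise $L$ arbitrarily near $p=\phi(m)$. If $R_f(m)=0$, then $f(p)=0$, and Cartan's formula with~\eqref{eq:two} shows that $\phi^*\de f$ vanishes on $H_m$. By (CR2), $j^1_pf=0$. So $\psi$ is injective and, by (I) and~\eqref{eq:two}, identifies $K_p=\ker\rho_p$ with the vertical space at $m$. Hence $\rho$ has constant rank $2\dim P+1-\dim M$, which is even. As $\theta\circ\psi=\pr$, (CR2) also shows that $\pr\colon K\to L$ is onto.

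By antisymmetry and the identity $\{f,g\}=g\{f,1\}+X_f(g)$, the bracket is given by a skew form $B$ on $J^1L$ for which $K_p$ is orthogonal to the hyperplane $\ker\pr$. An element of $K_p$ outside this hyperplane is also orthogonal to itself, hence to everything. Such elements span $K_p$, so $B(K,\cdot)=0$. For a local section $\alpha=\sum f_i\,j^1v_i$ of $K$, equation~\eqref{eq:two} now gives
\begin{equation}\label{eq:lie}
\Lie_{\psi(\alpha)}\theta=\sum v_i\,\de f_i+B(j^11,\alpha)\,\theta=\phi^*\D\alpha.
\end{equation}
For two such sections, put $W=[\psi(\alpha),\psi(\alpha')]$. The two fields are vertical, while $\phi^*\D\alpha$, $\phi^*\D\alpha'$ and $\theta(\psi(\alpha'))$ come from the base. It follows that $\Lie_W\theta=0$ and $\theta(W)=0$, so $W=0$. Thus the group $K_p$ acts locally freely and transitively on the compact fibre, and its stabiliser $\Sigma_p$ is a lattice of full rank.

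Acting on a section $\sigma$ over a neighbourhood $U$ of $p$ gives a local diffeomorphism $e\colon K|_U\to M$ with $\Sigma|_U=e^{-1}(\sigma(U))$. Local inverses of $e$ extend a basis of $\Sigma_p$ to smooth sections $\alpha_0,\dots,\alpha_l$ of $\Sigma$, which frame $K$ after shrinking $U$. The induced local diffeomorphism $U\times\TT^{l+1}\to M$ is injective on the compact set $\{p\}\times\TT^{l+1}$, hence everywhere after shrinking $U$ again. So the $\alpha_a$ generate $\Sigma|_U$. The time-one flow of $\psi(\alpha_a)$ is the identity and, by~\eqref{eq:lie}, pulls $\theta$ back to $\theta+\phi^*\D\alpha_a$. Therefore $\D\alpha_a=0$, which means that $\alpha_a=j^1(\pr\alpha_a)$.
\end{proof}

\end{document}
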